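# Adler's equation Q4 and the affine Weyl groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joshi, Nakazono and Shi build discrete integrable systems by placing variables on the vertices of the fundamental simplex of an affine Weyl group and letting each simple reflection act through a quad-equation. We determine all irreducible affine Weyl groups for which this can be done with Q4, the master equation of the Adler–Bobenko–Suris list. The construction exists in types $A_n^{(1)}$, $B_n^{(1)}$, $C_n^{(1)}$, $D_n^{(1)}$ and $G_2^{(1)}$. It is impossible in types $E_6^{(1)}$, $E_7^{(1)}$, $E_8^{(1)}$ and, away from torsion values of the lattice parameters, in type $F_4^{(1)}$. The systems of types $B$, $C$, $D$ and $G_2$ are explicit, and we compute all their degrees. In the non-simply-laced cases they are non-autonomous elliptic difference systems with quadratic degree growth.

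## 1. Introduction

A basic problem about an integrable lattice equation is to find its finite-dimensional reductions and the groups that act on them. We solve a precise form of this problem for Adler's equation Q4 [2], the elliptic member of the ABS list [3].

Joshi, Nakazono and Shi [11] reduce the lattice mKdV equation to a birational representation of the affine Weyl group of type $A_2^{(1)}$; see [10] for $A_n^{(1)}$. Each vertex of the fundamental simplex carries one variable. A simple reflection changes one variable, by an equation that involves only its neighbours in the Dynkin diagram. They also treat an example of type $(A_1+A_1')^{(1)}$, and end by pointing out how little is understood about non-simply-laced systems, such as the $F_4^{(1)}$ equation obtained from Q4 in [6].

That second-order equation has since been studied inside Sakai's $E_8^{(1)}$ theory [20, 21, 22]. Periodic reductions of degenerate quad-equations have given higher-order $q$-Painlevé and Garnier systems [15, 18]. Additive and multiplicative Weyl group actions are known for general Cartan matrices [17, 13], and Coxeter group actions have been built from Yang–Baxter maps [7].

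Closest to our type $C$ systems are the boundary equations and open boundary reductions of Caudrelier, Crampé, van der Kamp and Zhang [8, 9]. Their boundary consistency is the relation $(s_0s_1)^4=1$ below. The idea of closing a chain so as to obtain Painlevé equations appears in [1] and, with two different boundary reflections, in [14].

In contrast to these constructions of particular families, we fix Q4 and decide the question for every irreducible affine Weyl group of rank at least two. The answer is Theorem 2.3. Its positive half gives two infinite series of non-simply-laced, non-autonomous elliptic systems, and one of type $G_2^{(1)}$. Its negative half shows that this list of types is complete.

Section 2 contains the definitions and the classification theorem. Section 3 gives the explicit systems. In Section 4 we prove their consistency and describe their dynamics by means of the Picard group. Section 5 excludes types $E$ and $F_4$, and Section 6 lists some open questions.

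## 2. Reflection groups and their associated equations

All variables take values in $\mathbb P^1$. Degrees and irreducibility refer to multihomogeneous forms. If $Q$ has degree one in each of $a$ and $b$, its determinant as a bilinear form in these variables is $\Delta_{ab}Q=QQ_{ab}-Q_aQ_b$. This is nonzero when $Q$ is irreducible. When $Q=0$ is solved for $a$,

$$\partial a/\partial b=\Delta_{ab}Q/Q_a^2. \tag{2.1}$$

### 2.1. Systems on the fundamental simplex

Let $W=\langle s_i\mid i\in I\rangle$, with $|I|\ge3$, be an irreducible affine Weyl group with fundamental relations $(s_is_j)^{m_{ij}}=1$. Let $(2\delta_{ij}-d_{ij})$ be a Cartan matrix for $W$, so that $d_{ii}=0$. Either orientation of a multiple bond is allowed, and type names refer to the Coxeter group.

Let $F$ be the fundamental simplex, and let $U_i$ be the vertex of $F$ moved by $s_i$. The points $wU_i$ include the weight lattice. We attach a variable $u(wU_i)$ to each of them.

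**Definition 2.1.** A *$W$-system* consists of equations

$$Q_{w,i}\big(u_i,u_i';(u_j)_{j\ne i}\big)=0,\qquad u_j=u(wU_j),\quad u_i'=u(ws_iU_i),$$

for $w\in W$ and $i\in I$. Each $Q_{w,i}$ is irreducible, of degree one in $u_i$ and in $u_i'$, and of degree $d_{ij}$ in $u_j$. The equation $Q_{ws_i,i}=0$ is $Q_{w,i}=0$ with $u_i$ and $u_i'$ exchanged.

Let $X_w=(\mathbb P^1)^I$ be the space of values on $wF$. The equations define birational maps $\varphi_{w,i}:X_w\dashrightarrow X_{ws_i}$. The system is *consistent* if these maps compose to the identity along every fundamental relation, starting from any $w$.

In a consistent system every variable is a rational function of the initial values on $F$. Moreover, $Q_{ws_j,i}$ is proportional to $Q_{w,i}$ when $m_{ij}=2$. The reduced mKdV system of [11, §3.2] is the model for this definition.

### 2.2. The equation Q4

Let $\sigma$ and $\wp$ be the Weierstrass functions of a lattice $\Lambda$, and put

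$$\langle u;c\rangle=\sigma(c)^2(\wp(c)-u),\qquad\text{so that}\qquad \langle\wp(z);c\rangle=\frac{\sigma(z+c)\sigma(z-c)}{\sigma(z)^2}. \tag{2.2}$$

Q4 is a multi-affine equation $Q(x,x_1,x_2,x_{12};\alpha,\beta)=0$ with the symmetries of the square. The edges $(x,x_1)$ and $(x_2,x_{12})$ carry $\alpha$, and the other two carry $\beta$. By [5, Proposition 1], for $x=\wp(\gamma)$ it is equivalent to

$$\Phi_\alpha(x_1)=\Phi_\beta(x_2)\,\Phi_{\alpha-\beta}(x_{12}),\qquad \Phi_c(u)=\frac{\langle u;\gamma+c\rangle}{\langle u;\gamma-c\rangle}. \tag{2.3}$$

Assume that $2\alpha,2\beta,2(\alpha-\beta)\notin\Lambda$. The six biquadratics $\Delta_{ab}Q$ then define the smooth curves $\Gamma_c=\{(\wp(z),\wp(z+c))\}$, where $c$ is the edge parameter, or $\alpha-\beta$ for a diagonal. From (2.3) we read off

$$Q\big(\wp(z),\wp(z+\alpha),\wp(z+\beta),x_{12}\big)=0\quad\text{for all }x_{12}, \tag{2.4}$$

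$$Q\big(\wp(z+\alpha),\wp(z),x_2,\wp(z+\beta)\big)=0\quad\text{for all }x_2. \tag{2.5}$$

Call a multi-affine polynomial in four variables *elliptic* if one of its six biquadratics defines a smooth curve. By [4, Lemma 1 and Theorem 3], all six are then smooth, and the polynomial is Q4 up to Möbius transformations of the separate variables.

**Definition 2.2.** A $W$-system is *of type Q4* if the following holds for every $w$ and every node $i$ that has at least two neighbours $j$ with $d_{ij}=1$. For two such neighbours $j,k$, and generic values of any remaining variables, $Q_{w,i}$ is Möbius equivalent to $Q(u_j,u_i,u_i',u_k;\alpha,\beta)$, where

$$2\alpha,\ 2\beta,\ 4(\alpha-\beta)\notin\Lambda. \tag{2.6}$$

Here $\alpha$, $\beta$ and $\Lambda$ may vary from one equation to another. No further condition is placed on the other nodes.

**Theorem 2.3.** *A consistent $W$-system of type Q4 exists if and only if $W$ is of type $A_n^{(1)}$ $(n\ge2)$, $B_n^{(1)}$ $(n\ge3)$, $C_n^{(1)}$ $(n\ge2)$, $D_n^{(1)}$ $(n\ge4)$ or $G_2^{(1)}$.*

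Type $A_n^{(1)}$ is the familiar periodic reduction. Take $x_k$ and generic $\alpha_k$ with $k\in\mathbb Z/(n+1)$, and define

$$s_k:\qquad Q(x_{k-1},x_k,x_k',x_{k+1};\alpha_k,\alpha_{k+1})=0,\qquad \alpha_k\leftrightarrow\alpha_{k+1}. \tag{2.7}$$

The relation $(s_ks_{k+1})^3=1$ is consistency around the cube [3]. For $n=2$ one restricts it to $x_{k-1}=x_{k+2}$, where all six maps remain birational. The other types occupy the rest of the paper.

## 3. Systems of type Q4: an explicit construction

### 3.1. Three-point equations

The ends of the Dynkin diagram need equations with only one neighbour. Their form is modelled on the factorised elliptic Painlevé equation of [16].

Given $\alpha,p_1,\dots,p_{2e}$, put $\alpha'=\alpha+\frac12\sum p_j$ and

$$G(z)=\langle u;z-\alpha\rangle\langle u';z+\alpha'\rangle\prod_{j=1}^{2e}\sigma(z-p_j),\qquad R_e(u,u',\wp(z))=\frac{G(z)-G(-z)}{\sigma(2z)\,\sigma(z)^{2e}}. \tag{3.1}$$

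**Lemma 3.1.** *For generic parameters, $R_e(u,u',y)$ is a polynomial of degree $(1,1,e)$ with the following properties.*

1. *It changes sign under $(u,\alpha)\leftrightarrow(u',\alpha')$, $p_j\mapsto-p_j$.*
2. *$R_e(\wp(z+\alpha),\wp(z+\alpha'),\wp(z))=0$ for all $z$.*
3. *$R_e(\wp(p_j+\alpha),u',\wp(p_j))=0$ for all $u'$.*
4. *$\Delta_{uu'}R_e=\pm\sigma(2\alpha)\sigma(2\alpha')\prod_j\langle y;p_j\rangle$.*

*Proof.* Since $2\alpha-2\alpha'+\sum p_j=0$, the function $G(z)/\sigma(z)^{2e+4}$ is elliptic. Its only pole is at $0$ and has order at most $2e+4$. Its odd part is therefore $\wp'(z)=-\sigma(2z)/\sigma(z)^4$ times a polynomial in $\wp(z)$ of degree at most $e$.

Properties 1–3 follow from

$$G(-z)=\langle u;z+\alpha\rangle\langle u';z-\alpha'\rangle\prod_j\sigma(z+p_j).$$

By (2.2), the two linear forms $\langle u;z\pm\alpha\rangle$ have determinant $\pm\sigma(2z)\sigma(2\alpha)$. Hence $G(z)-G(-z)$ has determinant

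$$\pm\sigma(2z)^2\sigma(2\alpha)\sigma(2\alpha')\prod_j\sigma(z-p_j)\sigma(z+p_j).$$

This gives property 4, which also shows that the degree in $y$ is exactly $e$. ∎

### 3.2. Systems with $W(B^{(1)})$, $W(C^{(1)})$, $W(D^{(1)})$ and $W(G_2^{(1)})$ symmetry

Let $n\ge2$. Take variables $x_0,\dots,x_n$ and parameters $\alpha_0,\dots,\alpha_{n+1}$. For $1\le k\le n$ we call $\alpha_k$ the parameter of the edge $(x_{k-1},x_k)$. Put $a_k=\alpha_k-\alpha_{k+1}$.

The interior reflections $s_1,\dots,s_{n-1}$ are given by (2.7). The left end of the chain is closed in one of two ways.

**An end of degree $e\in\{1,2,3\}$.** Introduce $\gamma_1,\dots,\gamma_{2e}$ with sum zero, and define

$$\begin{aligned}s_0:\quad&R_e(x_0,x_0',x_1)=0\quad\text{with }\alpha=\alpha_1,\ p_j=a_0+\gamma_j,\\ &\alpha_0\mapsto\alpha_0+(e-2)a_0,\quad\alpha_1\mapsto\alpha_1+ea_0,\quad\gamma_j\mapsto-\gamma_{2e+1-j}.\end{aligned} \tag{3.2}$$

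**A fork.** Introduce a parameter $\gamma$, and take $\Phi_c$ as in (2.3). Replace node $0$ by two nodes $+$ and $-$, both joined to node $1$, with variables $y_\pm$. Put $a_\pm=\pm\alpha_0-\alpha_1$. The symbol $x_0$ now denotes the function defined by $\Phi_{\alpha_0}(x_0)=y_+/y_-$. Define

$$s_\pm:\qquad y_\pm'=y_\pm\,\Phi_{-a_\pm}(x_1),\qquad(\alpha_0,\alpha_1)\mapsto(\pm\alpha_1,\pm\alpha_0). \tag{3.3}$$

Since $\Phi_{-c}=1/\Phi_c$, equation (2.3) shows that $s_\pm$ changes $x_0$ according to

$$Q(\wp(\gamma),x_0,x_0',x_1;\pm\alpha_0,\alpha_1)=0. \tag{3.4}$$

The right end is closed by the mirror images of these formulae under $x_k\leftrightarrow x_{n-k}$, $\alpha_k\leftrightarrow\alpha_{n+1-k}$, with its own $\gamma$'s. The two forms $a_i$ of a right fork are $\alpha_n\mp\alpha_{n+1}$. We use the following combinations.

| Type | Left end | Right end | Number of variables |
|---|---|---|---|
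| $B_{n+1}^{(1)}$ | fork | degree 2 | $n+2$ |
| $C_n^{(1)}$ | degree 2 | degree 2 | $n+1$ |
| $D_{n+2}^{(1)}$ | fork | fork | $n+3$ |
| $G_2^{(1)}$ $(n=2)$ | degree 3 | degree 1 | $3$ |

The parameters are *generic* if the free ones are linearly independent over $\mathbb Q$ modulo $\mathbb Q\Lambda$. We assume this in Sections 3 and 4. Every $s_i$ preserves this condition.

We shall use the following standard fact.

**(R)** Let $s:f\mapsto f+\lambda(f)a$ and $s':f\mapsto f+\lambda'(f)a'$ be linear reflections with $\lambda(a')\lambda'(a)=1,2$ or $3$. Then $ss'$ has order $3$, $4$ or $6$, respectively.

**Proposition 3.2.** *The actions on the parameters satisfy the fundamental relations of $W$. Formulae (2.7), (3.2) and (3.3) therefore define a $W$-system, which is of type Q4. It has the following transport property.*

**(T)** *Suppose that $s_i$ changes $x_k$ to $x_k'$, and changes the parameter of an edge $(x_l,x_k)$ from $\alpha$ to $\alpha'$. Then its equation is satisfied by $(x_l,x_k,x_k')=(\wp(z),\wp(z+\alpha),\wp(z+\alpha'))$, whatever the other variables are.*

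*Proof.* On linear forms in the $\alpha_k$, each $s_i$ is a reflection with root $a_i$, and

$$s_i(a_j)=a_j+d_{ij}a_i\qquad(j\ne i). \tag{3.5}$$

So (R) gives the relations for adjacent nodes. The action on the $\gamma_j$ is trivial if $e=1$, and is an involution if $e=2,3$, where $m_{01}$ is even. Reflections at non-adjacent nodes commute, and leave each other's equations unchanged.

Thus every simplex $wF$ receives well-defined parameters. The equations at $wF$ and $ws_iF$ match, by the symmetry of Q4, Lemma 3.1(1) and $\Phi_{-c}=1/\Phi_c$.

The determinant $\Delta_{u_iu_i'}Q_{w,i}$ is nonzero and has no repeated factor. At an interior node it is the equation of $\Gamma_{a_k}$ in $(x_{k-1},x_{k+1})$, which stays reduced and irreducible when $x_0$ or $x_n$ is expressed through fork variables. At an end it is given by Lemma 3.1(4). At a fork node it is $\pm\langle x_1;\gamma+a_\pm\rangle\langle x_1;\gamma-a_\pm\rangle$.

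Any factorisation of $Q_{w,i}$ would make this determinant zero or give it a square factor, so $Q_{w,i}$ is irreducible. Definition 2.2 holds because $x_0$ is a Möbius function of $y_+$ for fixed generic $y_-$. Finally, (T) follows from (2.4), the symmetry of the square, Lemma 3.1(2) and (3.4). ∎

## 4. The algebraic geometry of the systems

We use the action on a Picard group, as Sakai [20] and Takenawa [23] do for surfaces.

### 4.1. The Picard group

Consider any $W$-system, not yet known to be consistent. Write $\Delta_{w,i}=\Delta_{u_iu_i'}Q_{w,i}$, and assume:

**(C1)** No $\Delta_{w,i}$ has a repeated factor.

At a generic point of each component of $\Delta_{w,i}=0$, the bilinear form then has rank one. It vanishes identically in $u_i'$ for exactly one value of $u_i$. Let $Z_{w,i}\subset X_w$ be the closure of the set of points so obtained. It has codimension two. Assume also:

**(C2)** For $j\ne i$, no component of $Z_{w,j}$ lies in $\Delta_{w,i}=0$, and $\varphi_{w,i}$ carries $Z_{w,j}$ onto $Z_{ws_i,j}$.

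Delete the singular locus of $\bigcup_iZ_{w,i}$ from $X_w$, and blow up what remains of this union. Call the result $\widetilde X_w$. Let $H_i$ be the class of a generic level set of $u_i$, and let $E_i$ be the sum of the exceptional divisors over $Z_{w,i}$. These classes are linearly independent.

Put $r_i=\sum_jd_{ij}H_j-E_i$, and define

$$s_iH_j=H_j+\delta_{ij}r_i,\qquad s_iE_j=E_j+2\delta_{ij}r_i. \tag{4.1}$$

Then $s_ir_i=-r_i$, and $s_ir_k=r_k+d_{ki}r_i$ for $k\ne i$. So (4.1) is the usual action of $W$ on simple roots $r_i$ and fundamental weights $-H_i$.

**Proposition 4.1.** *Assume (C1) and (C2). Each $\varphi_{w,i}$ lifts to an isomorphism in codimension one $\widetilde X_w\dashrightarrow\widetilde X_{ws_i}$, whose pull-back is (4.1).*

*Compose these maps along any word representing an element $g\in W$, and write $gH_i=H_i+\sum_k\mu_kr_k$. Then the $i$-th component of the composite has degree*

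$$\delta_{ij}+\sum_k\mu_kd_{kj} \tag{4.2}$$

*in $u_j$. In particular, if $g=1$, the composite acts by a Möbius transformation on each coordinate separately.*

*Proof.* Away from $\Delta_{w,i}=0$ the map is an isomorphism. By (C2), it matches the centres of the blow-ups with index $j\ne i$.

Near a generic point of a component of $\Delta_{w,i}=0$, with local equation $\epsilon=0$, the matrix of the Möbius map has Smith form $\operatorname{diag}(1,\epsilon)$. In suitable fibre coordinates the map is $u_i'=u_i/\epsilon$. This elementary transformation becomes an isomorphism after $Z_{w,i}$ and $Z_{ws_i,i}$ are blown up. It exchanges the exceptional divisor with the strict transform of $\epsilon=0$. This proves that the lift is an isomorphism in codimension one.

A generic level set of $u_i'$ passes simply through $Z_{w,i}$, and so does the hypersurface $\Delta_{w,i}=0$. Neither contains any other centre. Their strict transforms therefore have classes

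$$H_i+\sum_jd_{ij}H_j-E_i\qquad\text{and}\qquad2\sum_jd_{ij}H_j-E_i,$$

which gives (4.1). The required degree is the coefficient of $H_j$ in $gH_i$, and this is (4.2). ∎

### 4.2. The fundamental relations

**Theorem 4.2.** *The systems of Section 3.2 satisfy (C1) and (C2), and are consistent. Thus (2.7), (3.2) and (3.3) define birational representations of the affine Weyl groups in the table.*

*Proof.* Condition (C1) was checked in Proposition 3.2. By (2.5), Lemma 3.1(3) and (3.3), the centres are as follows, together with their mirror images.

- At an interior node, $Z_k$ is given by $(x_{k-1},x_k,x_{k+1})=(\wp(z+\alpha_k),\wp(z),\wp(z+\alpha_{k+1}))$, with $z$ arbitrary.
- At an end, $Z_0$ is given by $(x_0,x_1)=(\wp(z),\wp(z+\alpha_1))$, with $z=-\alpha_0-\gamma_j$.
- At a fork, $Z_+$ is given by $x_1=\wp(z+\alpha_1)$, with $(y_+,z)=(0,-\alpha_0-\gamma)$ or $(\infty,-\alpha_0+\gamma)$. Again $x_0=\wp(z)$ on it. To obtain $Z_-$, replace $y_+$ by $y_-$ and $\alpha_0$ by $-\alpha_0$.

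We check the first part of (C2). Let $i$ be interior and $j\ne i$. Of the two variables $x_{i\pm1}$, the one on the side away from $j$ is unconstrained on $Z_j$. So the irreducible biquadratic $\Delta_i$ does not vanish there.

Now let $i$ be at the left end, so that $\Delta_i$ is a polynomial in $x_1$. On a component of $Z_j$, the variable $x_1$ is non-constant, unless $j$ is the other fork node, or $n=2$ and $j$ is at the right end. In those cases genericity shows that its value is not a root of $\Delta_i$. The right end is treated in the same way.

For the second part of (C2), if $i$ and $j$ are not adjacent, then $s_i$ leaves the equations of $Z_j$ unchanged. If they are adjacent, (T) takes $Z_j$ to the locus in the above list with the new parameters.

It remains to prove the fundamental relations. Reflections at non-adjacent nodes commute. Let $s$ and $s'$ be adjacent, changing $x_{k-1}$ and $x_k$ respectively, and let $m$ be the order of their product in $W$. Freeze the other coordinates at generic values. By Proposition 4.1, $(ss')^m$ acts on $x_{k-1}$ and $x_k$ by two Möbius transformations.

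Follow a generic point $(x_{k-1},x_k)=(\wp(z+\alpha_k),\wp(z))$. No determinant vanishes at it, and by (T) both reflections preserve its form. The reflection $s$ fixes $z$, while $s'$ fixes $z+\alpha_k$.

On linear forms in $z,\alpha_0,\dots,\alpha_{n+1}$, these maps are still reflections with the same roots. By (R), the point returns to itself under $(ss')^m$. Both Möbius transformations therefore have infinitely many fixed points, and so are the identity. ∎

This proves the "if" part of Theorem 2.3.

### 4.3. Non-autonomous elliptic difference systems

The translations of $W$ give commuting difference systems.

**Theorem 4.3.** *Let $T\ne1$ be a translation. In every system of Section 3.2, the degree of $u(T^NU_i)$ in each initial value is a polynomial in $N$ of degree exactly two.*

*In types $B$, $C$ and $G_2$, the translation $T$ shifts the forms $a_i$ by rational multiples, not all zero, of*

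$$\delta=-\alpha_{n+1}\ \ (B_{n+1}^{(1)}),\qquad\delta=\alpha_0-\alpha_{n+1}\ \ (C_n^{(1)}),\qquad\delta=3\alpha_0-\alpha_1-\alpha_2-\alpha_3\ \ (G_2^{(1)}).$$

*In these types, no Möbius changes of the variables $u(wU_i)$ make the system periodic under $T$.*

*Proof.* The formula for translations of weights [12, (6.5.2)] gives

$$T^NH_i=H_i+N\rho+N^2\kappa\sum_kc_kr_k.$$

Here $\rho$ is a combination of the $r_k$, the constant $\kappa$ is positive, and $\sum c_kr_k$ is the null root, whose coefficients are positive. The first claim follows from (4.2).

In the three non-simply-laced types the $a_i$ are linearly independent. By (3.5), they are the simple roots of an affine root system. The displayed form $\delta$ is an invariant combination of them, so it is proportional to the null root. This gives the second claim.

By (2.4), a Q4 equation determines an elliptic curve with two functions $x_1,x_2$ of degree two. The classes of their fibres differ by $2(\beta-\alpha)$. Up to finitely many automorphisms of $\mathbb C/\Lambda$, this difference is a Möbius invariant of the equation.

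For $Q_{w,1}$ we have $\alpha-\beta=wa_1$. The orbit of $a_1$ spans the root space modulo $\delta$, so $T$ moves some $wa_1$. Since $\delta$ is not a torsion point, the equations $Q_{T^Nw,1}$ fall into infinitely many Möbius classes. ∎

In types $A$ and $D$ the $\alpha_k$ are only permuted up to sign, so the coefficients of these systems are periodic.

**Example 4.4 (a non-periodic reduction of Q4 on $\mathbb Z^n$).** In type $C_n^{(1)}$, take $U_k=\epsilon_1+\dots+\epsilon_k$, where the $\epsilon_j$ are the unit vectors. The points $wU_i$ are the $l\in\mathbb Z^n$ with exactly $i$ odd coordinates. Give the edge $(l,l+\epsilon_j)$ the parameter $\alpha_j(l_j)$, where

$$\alpha_j(2N)=\alpha_j-2N\delta,\qquad\alpha_j(2N+1)=2\alpha_0-\alpha_j+2N\delta.$$

This assignment agrees with (2.7), with $s_0:\alpha_1\mapsto2\alpha_0-\alpha_1$, and with $s_n:\alpha_n\mapsto2\alpha_{n+1}-\alpha_n$. Hence $u(l)$ solves Q4 on every two-dimensional face of $\mathbb Z^n$, and is determined by $n+1$ initial values. Formula (4.2) becomes

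$$\deg_{x_j}u(l)=\delta_{ij}+\frac12\sum_{\substack{k=j\pm1\\0\le k\le n}}\big(|l-U_k|^2-|i-k|\big).$$

Indeed, $\mu_k=\frac12(|l-U_k|^2-|i-k|)$ for $0<k<n$, and $\mu_k$ is half of this expression for $k=0,n$. These values vanish at $l=U_i$. By the parallelogram law, under $s_j$ they obey the recurrence $\mu_j\mapsto\delta_{ij}-\mu_j+\sum_kd_{kj}\mu_k$ given by (4.1).

## 5. The exceptional types

In this section the system is consistent, and its Dynkin diagram is a tree.

### 5.1. Hexagons and octagons

Let $p,q$ be adjacent nodes with $m=m_{pq}\in\{3,4\}$, $d_{pq}=1$ and $d_{qp}=m-2$. The $2m$ simplices $w\langle s_p,s_q\rangle F$ differ only in their vertices of types $p$ and $q$. These vertices form a polygon, whose variables we now call $x_0,y_0,x_1,y_1,\dots$, with indices modulo $m$. The equations are

$$A_k(x_k,x_{k+1};y_k,v)=0,\qquad B_k(y_{k-1},y_k;x_k,t)=0,$$

where $v$ and $t$ list the variables at the other neighbours of $p$ and of $q$.

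Over $\overline{\mathbb C(v,t)}$, any two consecutive variables are birational coordinates on one surface. We call the corresponding $\mathbb P^1\times\mathbb P^1$ a *plane*. A *base point* of a function in a plane is a common zero of its numerator and denominator.

**Lemma 5.1.** *Let $m=3$, and suppose that both lists $v$ and $t$ are non-empty. Then*

$$A_0=\phi_0(v)A^0(x_0,x_1,y_0)+\phi_1(v)A^1(x_0,x_1,y_0)$$

*for some polynomials $\phi_0,\phi_1,A^0,A^1$.*

*Proof.* Work over $K=\mathbb C(x_0,y_0,t)$, which contains $y_2$. By $B_1$ and $B_2$, the function $x_2\in K(v)$ is a Möbius transform of $x_1$ over $K$. So the numerator and denominator of $x_1$ span the same two-dimensional space $\Pi$ of forms in $v$ as those of $x_2$.

By $A_0$, the space $\Pi$ is defined over $\mathbb C(x_0,y_0)$. By $A_2$, it is defined over $\mathbb C(x_0,y_2)$. Since $y_2$ depends on $t$, the elements $x_0,y_0,y_2$ are algebraically independent. Hence $\Pi=\Pi(x_0)$, and $A_0(x_0,x_1;y_0,\cdot)\in\Pi(x_0)$ for all $x_1,y_0$.

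Reflecting the hexagon, we find that the same forms lie in a two-dimensional space $\Pi'(x_1)$. For generic fixed $x_0,x_1$ they span a two-dimensional space as $y_0$ varies, because $A_0$ is irreducible. Thus $\Pi(x_0)=\Pi'(x_1)$, and this space is constant. ∎

The next lemma extends the analysis of singular solutions in [4, Theorem 1] from cubes of type Q to our hexagons and octagons.

**Lemma 5.2.** *Suppose that $v$ is a single variable and that $A_0$ is elliptic. If $m=4$, suppose that $A_1$ is also elliptic. Let $\Gamma$ be the curve $\Delta_{x_1v}A_0=0$ in the $(x_0,y_0)$-plane.*

*Then the restriction of $y_{-1}$ to $\Gamma$ is independent of $t$. Moreover, $(x_0,y_0)\mapsto(x_0,y_{-1})$ takes the two base points of $x_1$ to the base points of $x_{-1}$.*

*Proof.* By (2.5), $x_1$ has two simple base points. They are generic points of $\Gamma$, conjugate over $\mathbb C(v,t)$. Let $P=(\xi,\eta)$ be one of them. Then $\eta$ is quadratic over $\mathbb C(v,t)$, and $\xi,\eta$ are transcendental over $\mathbb C(t)$.

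Let $\ell$ be the line $y_0=\eta$ in the $(x_1,y_0)$-plane. We restrict all variables to $\ell$. There $x_0=\xi$, and $y_1$ has degree $m-2$ in $x_1$.

We claim that $y_{-2}$ is non-constant on $\ell$. For $m=3$ this is clear, as $y_{-2}=y_1$. For $m=4$, the image of $\ell$ in the $(x_1,y_1)$-plane is a smooth curve of bidegree $(2,1)$. The two base points of $x_2$ in that plane are simple and conjugate over $\mathbb C(v,t)$, and $y_0$ is regular at both. If both lay on the curve, the common value $\eta$ of $y_0$ would belong to $\mathbb C(v,t)$, which is false.

Thus $x_2$ has degree at least $3-1=2$ on $\ell$. If $y_2$ were constant on $\ell$, then $\ell$ would map birationally to a line in the $(x_2,y_2)$-plane, and $x_2$ would have degree one. This proves the claim.

The function $y_{-1}$ is regular at $P$, so it has a constant value $\eta'$ on $\ell$. Suppose that $x_{-1}$ is also constant on $\ell$. These two constants then give a base point of $y_{-2}$, so $\eta'$ is algebraic over $\mathbb C(t)$. The curve $B_0(\eta',y_0;x_0,t)=0$ contains $P$, and hence all of $\Gamma$. This is impossible, since that curve has degree one in $y_0$.

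Therefore $x_{-1}$ is non-constant on $\ell$, and $(\xi,\eta')$ is a base point of $x_{-1}$. In particular, $\eta'$ is algebraic over $\mathbb C(v)$, so it does not depend on $t$. ∎

### 5.2. Types $E_6^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$

Here not even one equation can be Q4.

**Theorem 5.3.** *In a consistent system of type $E_6^{(1)}$, $E_7^{(1)}$ or $E_8^{(1)}$, no $Q_{w,i}$ is elliptic as a polynomial in $u_i$, $u_i'$ and two neighbouring variables.*

*Proof.* At the branch node write $u'=f(u,z_1,z_2,z_3)$, where the nodes of $z_1$ and $z_2$ have further neighbours. By Lemma 5.1, $f$ depends on $(z_2,z_3)$ through a single function of these two variables. The same holds for $(z_1,z_3)$. So every ratio $f_{z_j}/f_{z_k}$ is independent of $u$.

If the equation were elliptic in $u,u',z_j,z_k$, then (2.1) would express this ratio as the quotient of irreducible biquadratics in $(u,z_k)$ and in $(u,z_j)$. Such a quotient depends on $u$, a contradiction.

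Now suppose that an equation $A_0$ at a node $p$ with two neighbours is elliptic. Let $q$ be the next node towards the branch node, and let $t_1$ be a variable in the list $t$. By Lemma 5.2 and (2.1), the nonzero biquadratic $\Delta_{y_{-1}t_1}B_0$ vanishes on $\Gamma$. Hence $B_0$ is elliptic. Repeating this step, we reach the branch node, which has been excluded. ∎

### 5.3. Type $F_4^{(1)}$

**Theorem 5.4.** *There is no consistent $W(F_4^{(1)})$-system of type Q4.*

*Proof.* Let $p,q$ be the nodes of the double bond, with $d_{qp}=2$. Each has one further neighbour. The equations $A(x,x';y,v)$ are Q4, and the equations $B(y,y';x,t)$ have degree two in $x$.

Let $h(x,y)=0$ be the curve $\Gamma$ of Lemma 5.2. By that lemma and (2.1),

$$\Delta_{y't}B=h(x,y)\,g(x),\qquad\deg g=2. \tag{5.1}$$

The fifth node is joined either to the node of $t$ or to the node of $v$.

*First case: the fifth node is joined to the node of $t$.* Apply Lemma 5.1 to $q$ and the node of $t$. It gives $B=\widehat B(y,y';\psi(x),t)$, with $\widehat B$ multi-affine and $\psi$ of degree two.

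The equation at the node of $t$ is Q4. As in the proof of Theorem 5.3, Lemma 5.2 shows that $\widehat B$ is elliptic. Then $\Delta_{y't}B=\widehat h(\psi(x),y)$ for an irreducible biquadratic $\widehat h$. This has no factor depending on $x$ alone, contrary to (5.1).

*Second case: the fifth node is joined to the node of $v$.* We proceed in four steps.

**Step 1: a common elliptic curve.** At each simplex, $\Gamma$ is determined by $A$ and, through (5.1), also by $B$. Each of the three reflections that fix $x$ and $y$ commutes with $s_p$ or with $s_q$. So these reflections do not change $\Gamma$.

By (2.4) and Lemma 5.2, $s_p$ and $s_q$ map $\Gamma$ isomorphically to the curve of the adjacent simplex, independently of the other variables. No $\Delta_{w,i}$ involves both $x$ and $y$. All maps are therefore local isomorphisms at the generic point of $\Gamma\times(\mathbb P^1)^3$, and consistency makes these identifications independent of the path.

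Thus all variables of types $p$ and $q$ become functions of degree two on one curve $\Gamma$. Write $[x]$ for the divisor class of a fibre of $x$. By (2.4) and (2.6),

$$2[x]\ne2[x']\quad\text{whenever $x$ and $x'$ occur in an equation $A$}. \tag{5.2}$$

Restrict $B(y,b;x,\tau)$ to $\Gamma$, for constants $b,\tau\in\mathbb P^1$. It vanishes where $y'=b$. So it is the product of the section defining that fibre and a section $\theta_\tau$ of degree four, independent of $b$.

We have $\theta_\tau\ne0$. Indeed, a form of degree one in $y$ that vanishes on $\Gamma$ is zero, and $t-\tau$ does not divide $B$. Hence

$$\operatorname{div}B(y,b;x,\tau)=(y'=b)+D(\tau),\qquad[D]=2[x]+[y]-[y'], \tag{5.3}$$

with $D(\tau)$ effective of degree four. Using also the symmetry between $y$ and $y'$, we obtain

$$B(\cdot,b;\cdot,\tau)\not\equiv0,\qquad B(b,\cdot;\cdot,\tau)\not\equiv0\qquad\text{for all }b,\tau. \tag{5.4}$$

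**Step 2: the octagon.** Let $D_0$ be the divisor (5.3) for $B_0$ in the $(x_0,y_0)$-plane. Let $D_1$ be that for $B_1$ in the $(x_1,y_0)$-plane. The base schemes of $y_{-1}$ and $y_1$ have length four. They contain $D_0(t)$ and $D_1(t)$ respectively, so they are equal to them.

Take a smooth surface dominating all eight planes. Let $\mathsf X_k,\mathsf Y_k$ be the classes of the fibres of $x_k,y_k$. Let $\mathsf D_0,\mathsf D_1,\mathsf P$ be the sums of the total exceptional classes over $D_0(t)$, $D_1(t)$ and the two base points of $x_1$, with infinitely near points included. By Lemma 5.2,

$$\begin{aligned}&\mathsf X_1=\mathsf X_0+\mathsf Y_0-\mathsf P,\qquad\mathsf Y_{-1}=\mathsf Y_0+2\mathsf X_0-\mathsf D_0,\qquad\mathsf Y_1=\mathsf Y_0+2\mathsf X_1-\mathsf D_1,\\ &\mathsf X_{-1}=\mathsf X_0+\mathsf Y_{-1}-\mathsf P=3\mathsf X_0+\mathsf Y_0-\mathsf P-\mathsf D_0,\\ &\mathsf X_2=\mathsf X_1+\mathsf Y_1-(2\mathsf Y_0-\mathsf P)=3\mathsf X_0+2\mathsf Y_0-2\mathsf P-\mathsf D_1.\end{aligned}$$

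The points of $D_0(t)$ and $D_1(t)$ are algebraic over $\mathbb C(t)$, so $(x_0,y_0)\mapsto(x_1,y_0)$ is an isomorphism near them. Hence $\mathsf D_0$ and $\mathsf D_1$ are orthogonal to $\mathsf X_0$, $\mathsf Y_0$ and $\mathsf P$.

The equation $A_2$ gives $\mathsf X_2\cdot\mathsf X_{-1}=1$. Thus $1=9-4+\mathsf D_0\cdot\mathsf D_1$, so $\mathsf D_0\cdot\mathsf D_1=-4$. The two sets of four points therefore coincide. Specialising $t$, and restricting the relations above to $\Gamma$, we obtain

$$D_0(\tau)=D_1(\tau)\ \text{ for all }\tau,\qquad[x_0]+[x_1]-[D_0]=[x_{-1}]-[x_0]\ne0. \tag{5.5}$$

**Step 3: four neighbours.** The reflections at $p$, at the node of $v$ and at the fifth node generate $\mathfrak S_4$. They fix $y$ and $t$, and produce four variables $x^{(1)},\dots,x^{(4)}$. Any two of these occur with $y$ in an equation $A$.

By (5.5) they share the divisors $D(\tau)$, and no two of their classes add up to $[D]$. By (5.2) their classes are distinct. It follows that

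$$\text{no }D(\tau)\text{ contains a fibre of each of }x^{(1)},\dots,x^{(4)}. \tag{5.6}$$

Otherwise these fibres would be four different pairs among the four points of $D(\tau)$, and two of the pairs would be complementary.

**Step 4: the terminal node.** The equation $L_1(t,t';y)$ at the node of $t$ is the same for all four $x^{(k)}$. It is irreducible and has degree one in each variable. So $t'$ has either one base point $(b,\tau)$ in the $(y,t)$-plane, or two base points that differ in both coordinates. The values $\tau$ are the roots of $\Delta_{yt'}L_1$, and we call them *critical*. The values $b$ are the roots of $\Delta_{tt'}L_1$.

Fix $x=x^{(k)}$. The hexagon of $q$ and the terminal node has variables $y_1=y,y_2,y_3$ and $t,t',t''$. Among its equations are

$$B(y_1,y_2;x,t),\qquad L_1(t,t';y_1),\qquad L_2(t,t'';y_2),\qquad L_3(t',t'';y_3).$$

Solve $L_1,L_2$ for $y_1,y_2$, and substitute into $B$. The resulting form has degree three in $t$ and degree one in each of $t',t''$. The substitution is an isomorphism away from the critical values of $L_1$ and $L_2$. So the form equals $f(t)S$, where $S$ is the irreducible relation between $x,t,t',t''$. The same computation starting from $t'$ shows that $S$ has degree at most one in $t$. Hence $\deg f\ge2$.

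Let $f(\tau)=0$. By (5.4), $\tau$ is critical for both $L_1$ and $L_2$. If $(b_1,\tau)$ and $(b_2,\tau)$ are the corresponding base points, then

$$B(b_1,b_2;x,\tau)\equiv0. \tag{5.7}$$

Suppose that $L_1$ has two critical values. Then $\partial y_1/\partial t'$ has a simple zero at $t=\tau$, by (2.1). Also $B_{y_1}(b_1,b_2;x,\tau)\not\equiv0$, by (5.4). Differentiating the substituted form in $t'$ shows that $\tau$ is a simple root of $f$.

So, whether $L_1$ has one critical value or two, each of them is a root of $f$ and satisfies (5.7). Combining (5.7) with (5.3), we obtain on $\Gamma$

$$(y_1=b_1)+(\text{two fibres of }x)=(y_2=b_2)+D(\tau).$$

Call $\tau$ *good for $x$* if the fibres $y_1=b_1$ and $y_2=b_2$ have a common point. After cancelling that point, only one point besides $D(\tau)$ remains on the right. In this case $D(\tau)$ contains a fibre of $x$.

Let $M_1(y_1)$, $M_2(y_2)$ and $M_3(y_3)$ be the matrices of $t\mapsto t'$, $t\mapsto t''$ and $t'\mapsto t''$. By irreducibility, none of them vanishes anywhere. By Step 1, on $\Gamma$ we have

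$$M_2\operatorname{adj}M_1=\vartheta M_3,$$

where $\vartheta$ is a section with an effective divisor $\Theta$ of degree $4-2=2$. At a point of $\Theta$, the matrices $M_1$ and $M_2$ are singular with the same kernel. This kernel is a good critical value, so at least one exists.

Suppose that $L_1$ has two critical values and only one is good. Then $L_2$ also has two, so $\det M_1$ and $\det M_2$ have simple roots. The matrix identity shows that $\vartheta$ divides both determinants. Hence $\Theta$ is both the fibre $y_1=b_1$ and the fibre $y_2=b_2$. It follows that $[y_1]=[y_2]$, and (5.3) gives $2[x]=[D]$.

By (5.2), this happens for at most one of the four $x^{(k)}$. For the other three, every critical value is good. Some critical value is therefore good for all four, contrary to (5.6). ∎

Theorems 5.3 and 5.4 complete the proof of Theorem 2.3.

**Remark 5.5.** Theorem 5.4 does not conflict with [6]. There $W(F_4^{(1)})$ acts on the two variables of a second-order equation, whereas a $W(F_4^{(1)})$-system has five initial values.

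## 6. Conclusion

The method of [11] extends to Q4 for the classical affine Weyl groups and for $G_2^{(1)}$. Under Definition 2.2, it extends to no other irreducible type. In types $B$, $C$ and $G_2$, the ends of the chain introduce a free step $\delta$. The resulting systems share the characteristic features of elliptic Painlevé equations: translations shift the root variables, act by isomorphisms in codimension one, and have quadratic degree growth.

Several questions remain. We have not constructed isomonodromic Lax pairs, determined how these systems are related to the elliptic Garnier system [19], or shown that their orders cannot be lowered. In the non-existence proofs, the exclusion of quarter-periods in (2.6) was used only in the second case of Theorem 5.4. We do not know whether an $F_4^{(1)}$ system exists at those special values.
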